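# A short proof of long memory for the Appleby–Krol stochastic Volterra equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Appleby and Krol found the exact decay rates of the resolvent and of the stationary autocovariance of a critical linear stochastic Volterra equation. We give a short, self-contained proof of both results. Multiplying the resolvent equation by $t$ yields a convolution identity that gives the regular variation of the resolvent directly. The proof uses no monotonicity of the resolvent, no integral transform and no Tauberian theorem. It also works under a hypothesis weaker than the original ones.

## 1. The theorem

Write $(f*g)(t)=\int_0^t f(t-s)g(s)\,ds$. Limits are taken as $t\to\infty$ unless stated otherwise, and $f\sim g$ means $f/g\to1$.

Throughout, $k:[0,\infty)\to(0,\infty)$ is continuous and integrable, which is condition (C1) of [1]. Put
$$\lambda(t)=\int_t^\infty k(s)\,ds,\qquad a=-\lambda(0).$$
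The *resolvent* is the $C^1$ solution of
$$r'=ar+k*r,\qquad r(0)=1. \tag{1}$$
Let $B$ be a two-sided standard Brownian motion and let $\sigma\ne0$. The stochastic equation, understood in integrated form, is
$$
\begin{aligned}
dX(t)&=\Big(aX(t)+\int_0^\infty k(v)X(t-v)\,dv\Big)dt+\sigma\,dB(t), && t>0,\\
X(t)&=\sigma\int_{-\infty}^t r(t-s)\,dB(s), && t\le0.
\end{aligned}\tag{2}
$$
Fix $\alpha\in(0,1)$ and put $L(t)=t^\alpha\lambda(t)$. The remaining hypotheses of [1] are:

* **(C2)** $\log\lambda$ is convex.
* **(C3)** $L$ is slowly varying, that is, $\lambda(tx)/\lambda(t)\to x^{-\alpha}$ for every $x>0$.

**Theorem.** *Assume* (C2) *and* (C3), *or, more generally, assume only that*
$$t\,k(t)\sim\alpha\lambda(t). \tag{H}$$

**(a)** *The resolvent satisfies*
$$r(t)\,t^{1-\alpha}L(t)\to\frac{\sin\pi\alpha}{\pi}.$$

**(b)** *If $\alpha<1/2$, then $r\in L^2$ and* (2) *has a unique continuous solution $X$. It is an adapted, centred, stationary Gaussian process, and $c(t)=\operatorname{Cov}(X(s),X(s+t))$ satisfies*
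$$c(t)\,L^2(t)\,t^{1-2\alpha}\to\sigma^2\,\frac{\Gamma(1-2\alpha)\Gamma(\alpha)}{\Gamma(1-\alpha)}\cdot\frac{\sin^2\pi\alpha}{\pi^2}.$$

Under (C2) and (C3), these are the two main results of Appleby and Krol [1, Theorems 3.2 and 3.4].

## 2. Previous proofs and what is new

**The original proof.** The difficulty is to obtain pointwise, rather than averaged, asymptotics for $r$. Appleby and Krol first apply a theorem of Levin [10] on log-convex kernels to show that $r$ is monotone. They then take Laplace transforms and apply Karamata's Tauberian theorem and the monotone density theorem. For the covariance they use the uniform convergence theorem and Karamata's integration theorem. To construct $X$ they use the Kolmogorov–Chentsov and stochastic Fubini theorems.

**Renewal theory.** Part (a) is a density version of the strong renewal theorem with infinite mean.

* For $\alpha>1/2$, that theorem is due to Garsia and Lamperti [8] and Erickson [7].
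* For $\alpha\le1/2$, a local hypothesis is needed. Doney [6] proved the lattice theorem under a condition weaker than the analogue of (H). See Vatutin and Topchii [13] for the non-lattice case and Topchii [12] for densities.
* Caravenna and Doney [3] found necessary and sufficient conditions.

The results of [3, 6] need no monotonicity, but their proofs rest on stable local limit theorems and local large deviation estimates. In view of this work, the sufficiency of (H) is to be expected. The contribution here is the proof.

**The new argument.** Put $m(t)=tk(t)$. We use the two identities
$$r+\lambda*r=1,\qquad t\,r(t)=\big(r*(r+m*r)\big)(t).$$
Together they give $r\to0$. Since $m\sim\alpha\lambda$, the first then gives $r+m*r\to\alpha$, and the second gives
$$t\,r(t)\sim\alpha\int_0^t r(s)\,ds.$$
This is already a pointwise statement about $r$, and two beta integrals supply the constants.

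Steps 1–3 below carry out this argument and replace both Levin's theorem and the Tauberian theory. None of the theorems named above is invoked. The tools are calculus, Gronwall's inequality, standard integration theory and the isometry of the Wiener integral.

**Credit for the ingredients.** The first identity is standard and appears in [1]. Multiplication by $t$ corresponds to differentiating a generating function, a classical device (see, for example, [4]). Hawkes and Jenkins [9] studied the discrete relation $nb_n=(q*b)_n$ with $q_n\to\alpha$; see also Omey [11]. Step 0 is the familiar argument for differentiating the asymptotics of a convex function. The lemma below is an easy case of Potter's bounds [2, Theorem 1.5.6]. I have not found the above combination of the two identities in the literature.

## 3. A calculus lemma

**Lemma.** *Let $f:[0,\infty)\to(0,\infty)$ be continuous. Suppose $f\sim g$, where $g$ is positive and $C^1$ on $(0,\infty)$ and $tg'(t)/g(t)\to-\beta<0$. Then $f(tx)/f(t)\to x^{-\beta}$ for every $x>0$. Moreover, for each $\varepsilon>0$ there are $A,M>0$ such that*
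$$\frac{f(tx)}{f(t)}\le M\max\big(x^{-\beta-\varepsilon},\,x^{-\beta+\varepsilon}\big)\qquad(t\ge A,\ x>0). \tag{3}$$

*Proof.* With $b(t)=tg'(t)/g(t)$, we have
$$\frac{g(tx)}{g(t)}=\exp\int_1^x b(tu)\,\frac{du}{u},$$
which gives the limit. Choose $A$ so that $|b+\beta|\le\varepsilon$ and $\frac12\le f/g\le2$ on $[A,\infty)$. The same formula gives (3) with $M=4$ when $t\ge A$ and $tx\ge A$.

If $tx<A\le t$, put $K=\max_{[0,A]}f/f(A)$. By the case just proved,
$$\frac{f(tx)}{f(t)}\le K\frac{f(A)}{f(t)}\le4K(A/t)^{-\beta-\varepsilon}\le4Kx^{-\beta-\varepsilon}.\qquad\square$$

## 4. Proof of the theorem

We use the following uniqueness property twice.

**(U)** If $D$ is continuous and $D(t)=\int_0^t(aD+k*D)(s)\,ds$ for all $t\ge0$, then $D=0$ on $[0,\infty)$.

Indeed, $|D(t)|\le2\lambda(0)\int_0^t|D(s)|\,ds$, so Gronwall's inequality applies.

### Step 0. (C2) and (C3) imply (H)

The convex function $\log\lambda$ lies above its tangent at $t$, whose slope is $-k(t)/\lambda(t)$. Hence, for every $x>0$,
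$$(x-1)\,\frac{tk(t)}{\lambda(t)}\ \ge\ \log\frac{\lambda(t)}{\lambda(tx)}\ \longrightarrow\ \alpha\log x .$$
Divide by $x-1$. Letting $x\downarrow1$ gives $\liminf tk/\lambda\ge\alpha$, and letting $x\uparrow1$ gives $\limsup tk/\lambda\le\alpha$.

From now on we assume only (H). Put
$$m(t)=tk(t),\qquad q=r+m*r,\qquad R(t)=\int_0^t r(s)\,ds.$$

### Step 1. Positivity and the two identities

Up to a first zero of $r$, equation (1) gives $r'\ge ar$ and therefore $r(t)\ge e^{at}$. So there is no such zero, and $r>0$.

Next, $(r+\lambda*r)'=r'+\lambda(0)r-k*r=0$, so
$$r+\lambda*r=1. \tag{4}$$

Let $y(t)=tr(t)$. Writing $t=(t-s)+s$ inside the convolution gives $t\,(k*r)=m*r+k*y$. Thus (1) yields
$$y'=ay+k*y+q,\qquad y(0)=0.$$
The function $z=r*q$ solves the same problem, because $z'=q+r'*q=q+az+k*z$. By (U), $y=z$, that is,
$$t\,r(t)=(r*q)(t). \tag{5}$$

### Step 2. The resolvent tends to zero

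By (H) and continuity, $m\le C\lambda$ on $[0,\infty)$ for some $C\ge1$. Then (4) gives $q\le C$, and (5) gives $tr(t)\le CR(t)$. Since $\lambda$ decreases, (4) also gives $\lambda(t)R(t)\le(\lambda*r)(t)\le1$. Therefore
$$r(t)\le\frac{C}{t\lambda(t)}\to0 .$$
Here $t\lambda(t)\to\infty$ because, by (H), its logarithmic derivative is asymptotic to $(1-\alpha)/t$.

### Step 3. The relation $tr(t)\sim\alpha R(t)$

Let $f$ and $g$ be continuous on $[0,\infty)$, with $g>0$ and $\liminf (g*r)(t)>0$. We claim that
$$f\sim\alpha g\quad\Longrightarrow\quad f*r\sim\alpha\,(g*r). \tag{6}$$
Given $\varepsilon>0$, choose $A,M$ with $|f-\alpha g|\le\varepsilon g+M\mathbf 1_{[0,A]}$. For $t\ge A$,
$$\big|(f*r)(t)-\alpha(g*r)(t)\big|\le\varepsilon\,(g*r)(t)+M\int_{t-A}^t r(s)\,ds .$$
The last term tends to zero by Step 2. This proves (6).

Apply (6) to $(f,g)=(m,\lambda)$. Since $\lambda*r=1-r\to1$, we obtain $m*r\to\alpha$, and so $q\to\alpha$.

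Now apply (6) to $(f,g)=(q,1)$, noting that $1*r=R$ is positive and increasing on $(0,\infty)$. By (5),
$$t\,r(t)\sim\alpha R(t). \tag{7}$$

### Step 4. Two beta integrals

By (H), the Lemma applies to $f=g=\lambda$ with $\beta=\alpha$. By (7), it also applies to $f=r$ and $g(t)=\alpha R(t)/t$ with $\beta=1-\alpha$, because
$$\frac{tg'(t)}{g(t)}=\frac{tr(t)}{R(t)}-1\to\alpha-1.$$

Dominated convergence now gives
$$\frac{(\lambda*r)(t)}{t\lambda(t)r(t)}=\int_0^1\frac{\lambda(t(1-x))}{\lambda(t)}\,\frac{r(tx)}{r(t)}\,dx\ \longrightarrow\ \int_0^1(1-x)^{-\alpha}x^{\alpha-1}\,dx=\frac{\pi}{\sin\pi\alpha}.$$
By (3), a dominating function is a constant multiple of $(1-x)^{-\alpha-\varepsilon}x^{\alpha-1-\varepsilon}$, where $0<\varepsilon<\min(\alpha,1-\alpha)$. Since $\lambda*r\to1$ and $t\lambda(t)=t^{1-\alpha}L(t)$, **part (a) follows.**

Now let $\alpha<1/2$, and take $0<\varepsilon<\min(\alpha,\frac12-\alpha)$. Fixing $t$ in (3) shows that $r(s)=O(s^{\alpha-1+\varepsilon})$ as $s\to\infty$. Hence $r\in L^2$, and we may define
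$$c(t)=\sigma^2\int_0^\infty r(s)r(s+t)\,ds,\qquad t\ge0. \tag{8}$$
Again by dominated convergence,
$$\frac{c(t)}{\sigma^2\,t\,r(t)^2}=\int_0^\infty\frac{r(tx)}{r(t)}\,\frac{r(t(1+x))}{r(t)}\,dx\ \longrightarrow\ \int_0^\infty x^{\alpha-1}(1+x)^{\alpha-1}\,dx=\frac{\Gamma(\alpha)\Gamma(1-2\alpha)}{\Gamma(1-\alpha)}.$$
This time (3) bounds the integrand by a constant multiple of $x^{\alpha-1-\varepsilon}$ on $(0,1]$ and of $x^{2\alpha-2+2\varepsilon}$ on $[1,\infty)$. Both bounds are integrable. Finally,
$$c(t)L^2(t)t^{1-2\alpha}=\frac{c(t)}{t\,r(t)^2}\,\big(r(t)\,t^{1-\alpha}L(t)\big)^2,$$
so part (a) gives the limit stated in (b).

It remains to show that (2) has a unique solution and that (8) is its autocovariance.

### Step 5. The stationary solution

Extend $r$ by zero to $(-\infty,0)$ and write $r_t(s)=r(t-s)$. Define
$$X(t)=\sigma\int_{\mathbb R}r_t(s)\,dB(s),\qquad t\in\mathbb R.$$
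By the Wiener isometry, $X$ is a centred stationary Gaussian process with autocovariance (8). It has the history prescribed in (2), and it is adapted to the completed filtration generated by the increments of $B$.

By (1), the continuous function $r-\mathbf 1_{[0,\infty)}$ has derivative $ar(w)+\int_0^\infty k(v)r(w-v)\,dv$ at every $w\ne0$. Integrating from $-s$ to $t-s$ gives the following identity between functions of $s$:
$$r_t=r_0+\big(\mathbf 1_{(-\infty,t]}-\mathbf 1_{(-\infty,0]}\big)+\int_0^t\Big(ar_u+\int_0^\infty k(v)\,r_{u-v}\,dv\Big)du .$$
The map $u\mapsto r_u$ is continuous into $L^2(\mathbb R)$ with constant norm, and $k\in L^1$. The integrals therefore also converge as $L^2(\mathbb R)$-valued integrals. The Wiener integral is a bounded linear map, so it commutes with them. Thus, for each $t\in\mathbb R$, almost surely,
$$X(t)=X(0)+\sigma B(t)+\int_0^t\Big(aX(u)+\int_0^\infty k(v)X(u-v)\,dv\Big)du. \tag{9}$$

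Like every mean-square continuous process, $X$ has a jointly measurable version [5, Chapter II]. Take such a version. Since $\mathbb E|X(u)|$ is constant and $k\in L^1$, the ordinary Fubini theorem shows that the integrals in (9) may be computed pathwise. Almost surely, they converge absolutely for all $t$.

The right side of (9) is then continuous in $t$, so it is a continuous version of $X$. Passing to this version changes $X$ only on a $dt\otimes\mathbb P$-null set and leaves the integrals unchanged. Hence (9) holds almost surely for all $t$ simultaneously, and $X$ solves (2).

The difference of two continuous solutions of (2) vanishes on $(-\infty,0]$, so it satisfies the equation in (U) pathwise. It therefore vanishes identically. **This proves part (b).** $\blacksquare$

**Remark.** Condition (H) is strictly weaker than (C2) and (C3) together. The kernel
$$k(t)=(1+t)^{-1-\alpha}\Big(1+\frac{\sin t}{2\log(e+t)}\Big)$$
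satisfies (H), because $k(t)\sim t^{-1-\alpha}$. However, $k'(2\pi n)>0$ for all large integers $n$. Thus $\lambda$ is not convex, and in particular not log-convex.
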